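\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\GeV}{\ \mathrm{GeV}}
\newcommand{\TeV}{\ \mathrm{TeV}}
\newcommand{\sect}[1]{\par\vskip0.4truecm\noindent #1.\ }

\begin{document}
\title{Can cancellations make hierarchical leptogenesis natural?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the see-saw model, the conflict between a natural Higgs mass and thermal
leptogenesis is usually derived from the Davidson--Ibarra bound. That bound
fails when large Yukawa couplings cancel in the neutrino masses. We bound the
baryon asymmetry directly by the correction $\delta\mu^2$ to the Higgs mass
parameter, for arbitrary couplings and flavor structure. If the lightest
right-handed neutrino produces the asymmetry, $M_2\ge3M_1$ and
$\delta\mu\le1$ TeV, then $M_1$, $M_2$ and $M_3$ are all below
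$3.4\times10^6$ GeV. If also $M_3\ge3M_2$, then $M_1<2.5\times10^5$ GeV. For
three right-handed neutrinos with successive mass ratios of ten or more and no
initial population, we prove that the asymmetry generated at $T\le M_1$ is too
small for every $M_1$ unless $\delta\mu>1$ TeV.
\end{abstract}
\maketitle

\noindent 1.\ A heavy particle coupled to the Higgs doublet makes the mass
parameter $\mu^2$ of the Higgs potential run, and naturalness limits the size
of this running. Consider the see-saw model with three or more right-handed
neutrinos $N_j$, of masses $M_1\le M_2\le\dots$ and Yukawa couplings $h_j$
(column vectors in lepton flavor). The running and the light neutrino mass
matrix are
\begin{equation}
\delta\mu^2=\frac1{4\pi^2}\sum_j|h_j|^2M_j^2,\qquad
m=v^2\sum_j\frac{h_jh_j^T}{M_j},\qquad v=174\GeV .
\label{defs}
\end{equation}
Vissani \cite{Vissani} required $\delta\mu\le1$ TeV and obtained an upper limit
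of order $10^7$ GeV on the heavy mass (see also \cite{others}). He also argued
that leptogenesis \cite{FY} with hierarchical masses violates this criterion.
Clarke, Foot and Volkas \cite{CFV} treated three generations and found
\begin{equation}
M_1\lesssim4\times10^7\GeV,\qquad M_2\lesssim7\times10^7\GeV,
\label{cfv}
\end{equation}
with no limit on $M_3$ when one light neutrino is massless. They excluded
natural hierarchical leptogenesis by comparing (\ref{cfv}) with the condition
$M_1\gtrsim5\times10^8$ GeV, which follows from the Davidson--Ibarra bound on
the CP asymmetry \cite{DI}. The same comparison motivates recent extensions of
the model \cite{hot,Spalding}.

This argument does not cover all couplings. Large $h_j$ can cancel in $m$
without cancelling in the CP asymmetry \cite{Hambye,Antusch}. Non-resonant
leptogenesis has been obtained numerically at $M_1\sim10^6$ GeV, both with an
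approximate lepton number \cite{RPR} and with a cancellation between tree-level
and loop masses \cite{Moffat}. Such masses satisfy (\ref{cfv}). Particular
solutions are known to be unnatural \cite{hot}, but we know of no general bound
that applies to this region.

We derive two such bounds from the standard kinetic equations, specified in
Sec.~2. The heavy spectrum enters through
\begin{equation}
r=\frac{M_2}{M_1},\qquad \rho=\frac{M_3}{M_2},\qquad
R=r^2\sqrt{\rho^3-\rho^2+\rho}\,.
\end{equation}
The only input from the light neutrinos is that their largest mass is
$\bar m\le0.2$ eV.

\medskip
(A) \emph{Let $r\ge3$ and $\delta\mu\le1$ TeV, with any number of right-handed
neutrinos and any initial abundance of $N_1$ up to the thermal one. If the
decays and inverse decays of $N_1$ produce the observed baryon asymmetry, then}
\begin{equation}
M_1<10^4\,\delta\mu/R,\qquad M_3<10^4\,\delta\mu/r .
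\label{A}
\end{equation}

(B) \emph{Let $r\ge10$, with three right-handed neutrinos and no initial
abundance of $N_1$. If the asymmetry that $N_1$ generates at temperatures
$T\le M_1$ is as large as the observed one, then, whatever the value of $M_1$,}
\begin{equation}
\delta\mu>\min\{\,1\TeV,\ R\times0.4\GeV\,\}.
\label{B}
\end{equation}

We will use one consequence of the original argument. Eq.~(\ref{defs}) gives
$\bar m\le4\pi^2v^2\delta\mu^2/M_1^3$, so that
\begin{equation}
\delta\mu\le1\TeV\quad\Longrightarrow\quad
\bar mM_1\le(4\pi^2v^2\delta\mu^2\bar m^2)^{1/3}\le3.63\times10^{-3}\GeV^2 .
\label{mM}
\end{equation}

\sect{2}Let us first fix the kinetic equations \cite{BDP,matrix}. We set
$z=M_1/T$. The Hubble rate is $T^2/M_0$, with $M_0=7.1\times10^{17}$ GeV for
$g_*=106.75$. The density of $N_1$, in units of $2T^3/\pi^2$, obeys
\begin{equation}
N'=-K\,d(z)\,(N-n),\qquad n=\tfrac12z^2K_2(z),\qquad
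d=z\,\frac{K_1(z)}{K_2(z)} .
\label{Neq}
\end{equation}
Here $K=|h_1|^2M_0/(8\pi M_1)$ is arbitrary, and $K_1,K_2$ are modified Bessel
functions.

Let $\xi$ be the set of chemical potentials, divided by $T$, of the standard
model species $q,u,d,\ell,e,H$. For the fermions they are Hermitian matrices in
flavor. The corresponding asymmetries are $g_i\xi_iT^3/6$, with
$g_i=6,3,3,2,1,4$. We introduce the scalar product
$(\phi,\xi)=\sum_ig_i\,\tr(\phi_i\xi_i)$. The asymmetries start from zero, and
for any constant $\phi$ they obey
\begin{equation}
(\phi,\xi')=-(\phi,W\xi)-\frac{12}{\pi^2}\,N'\,\tr(\Phi\epsilon),
\qquad \Phi\equiv\phi_\ell+\phi_H\,\mathbf 1 ,
\label{xieq}
\end{equation}
where $\epsilon$ is the CP asymmetry matrix of $N_1$. The operator $W(z)$
contains the washout, including that mediated by the heavier neutrinos, the
spectator processes and the flavor decoherence. It conserves hypercharge. By
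detailed balance its quadratic form is
\begin{equation}
(\phi,W\phi)=\frac{6M_0}{M_1}\,Q(\phi),\qquad
Q(\phi)=\frac1{T^4}\sum_{\rm reactions}\gamma\,(\Delta\phi)^2\ \ge0 ,
\label{Qdef}
\end{equation}
where $\gamma$ is the equilibrium rate per unit volume and $\Delta\phi$ is the
change of $\phi$ in the reaction. We assume nothing about which reactions are
in equilibrium, or about the basis in which flavor is diagonal.

The sphalerons freeze out at a temperature above 130 GeV \cite{sph}, which
defines the final time $z_f$. At that time $Y_B=(28/79)\,Y_{B-L}$, where $Y$
denotes a density divided by the entropy density.

We do not solve (\ref{xieq}). As is customary in transport theory, we use the
adjoint equation $\phi'=W^\dagger\phi$, integrated backwards from $z_f$. We take
$\phi(z_f)$ to be the charge $B-L$ minus $8/11$ times the hypercharge. The
subtraction is allowed because the hypercharge density vanishes. The squared
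norms of $B-L$ and of hypercharge are 13 and 11, and their scalar product is 8,
so $(\phi,\phi)=13-64/11=79/11$ at $z_f$. The operator $W$ cancels in the
derivative of $(\phi,\xi)$, and we find
\begin{equation}
Y_{B-L}=-\frac{45}{\pi^4g_*}\int_0^{z_f}dz\;N'(z)\;\tr[\Phi(z)\epsilon].
\label{Y}
\end{equation}
To have $Y_B\ge8.6\times10^{-11}$, the modulus of the integral must be at least
\begin{equation}
\eta=5.6\times10^{-8}.
\end{equation}
The asymmetry generated at $T\le M_1$ is the part of (\ref{Y}) with $z\ge1$.

From $(\phi,\phi)'=12(M_0/M_1)\,Q\ge0$ we obtain two inequalities:
\begin{equation}
2\,\tr\,\phi_\ell^2+4\phi_H^2\le\frac{79}{11}\quad\text{for all }z,\qquad\quad
\int_0^{z_f}Q\,dz\le\frac{79}{132}\,\frac{M_1}{M_0}.
\label{energy}
\end{equation}
Result (A) needs only the first. Let $\hat h=h_1/|h_1|$ and write
$\Phi\hat h=\bar\phi\,\hat h+w$, with $\bar\phi$ real and $w\perp\hat h$. Since
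$\tr\,\phi_\ell^2\ge2|w|^2$ and
$|\Phi\hat h|\le(\tr\,\phi_\ell^2)^{1/2}+|\phi_H|$, it gives
\begin{equation}
\sigma\equiv|w|\le\sqrt{79/44}<1.34,\qquad
\tau\equiv|\Phi\hat h|\le\sqrt{237/44}<2.321 .
\label{sigtau}
\end{equation}

Finally, $N-n$ can vanish only with positive slope. Thus $N$ grows until it
meets the decreasing function $n$, and decreases afterwards. For
$0\le N(0)\le1$ this implies $\int_0^\infty|N'|\,dz\le2$.

\sect{3}We now bound the CP asymmetry by $\delta\mu^2$. Define
\begin{equation}
\alpha_j=\frac{\hat h^\dagger h_j}{\sqrt{M_j}},\quad
\beta_j=\frac{w^\dagger h_j}{\sqrt{M_j}},\quad
a_j=2\,\im(\bar\phi\,\alpha_j^2+\alpha_j\beta_j),\quad
b_j=2\,\im(\alpha_j^*\beta_j),\quad x_j=\frac{M_1^2}{M_j^2}.
\end{equation}
In this notation the one-loop asymmetry \cite{CRV,matrix} reads
\begin{gather}
\tr(\Phi\epsilon)=\frac{M_1}{16\pi}\sum_{j\ge2}
\left[a_j\,g(x_j)+b_j\frac{\sqrt{x_j}}{1-x_j}\right],\label{eps}\\
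g(x)=\frac1{1-x}+\int_0^1\frac{(1-y)\,dy}{1+xy}
=\sum_{k\ge0}\left[1+\frac{(-1)^k}{(k+1)(k+2)}\right]x^k
=\frac32+\frac56x+\dots\label{g}
\end{gather}
All the coefficients are positive, and
$g'(x)\le\frac{13}{12}(1-x)^{-2}-\frac14$.

Since $\alpha_1$ is real and $\beta_1=0$, we have $a_1=b_1=0$. Taking matrix
elements of $m$, we then obtain three sum rules to which $N_1$ does not
contribute, however large $h_1$ is:
\begin{equation}
|a_0|\le\frac{2\tau\bar m}{v^2}\ \ \text{for}\ \ a_0\equiv\sum_{j\ge2}a_j,\qquad
\Big|\sum_{j\ge2}\alpha_j\beta_j\Big|\le\frac{\sigma\bar m}{v^2},\qquad
\Big|\sum_{j\ge2}\beta_j^2\Big|\le\frac{\sigma^2\bar m}{v^2}.
\label{rules}
\end{equation}
The single terms satisfy $|a_j|\le2\tau|h_j|^2/M_j$ and, because
$w\perp\hat h$, $p_j\equiv|\alpha_j\beta_j|\le\sigma|h_j|^2/(2M_j)$.

Consider first the terms in $b_j$. Put
\begin{equation}
\kappa=\frac1{R^2M_1^4}=\frac{M_2^{-1}+M_3^{-1}}{M_2^3+M_3^3},\qquad
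\nu=\frac1{M_2}-\kappa M_2^3=\kappa M_3^3-\frac1{M_3}.
\end{equation}
One has $0\le\nu\le1/M_2$ and $1\le\kappa M_2M_3^3\le4/3$. Moreover
$1/M_j\le\kappa M_j^3-\nu$ for $j\ge3$. The second sum rule therefore gives
\begin{equation}
\sum_{j\ge2}\frac{|b_j|}{M_j}\le
2\kappa\sum_{j\ge2}p_jM_j^3+2\nu\Big(p_2-\sum_{j\ge3}p_j\Big)
\le4\pi^2\sigma\kappa\,\delta\mu^2+\frac{2\sigma\bar m}{v^2M_2}.
\label{bsum}
\end{equation}
In the terms in $a_j$ we subtract $g(x_2)$, and use
$0\le g(x_2)-g(x_j)\le x_2g'(x_2)$ together with the first sum rule:
\begin{equation}
\Big|\sum_{j\ge2}a_jg(x_j)\Big|\le
2\tau\left[g(x_2)\frac{\bar m}{v^2}
+x_2g'(x_2)\frac{4\pi^2\delta\mu^2}{M_3^3}\right].
\label{asum}
\end{equation}
Inserting both in (\ref{eps}), and using $M_3^{-3}\le\kappa M_2$, we arrive at
\begin{equation}
|\tr(\Phi\epsilon)|\le\frac\pi4\left(\frac{\delta\mu}{RM_1}\right)^2
\left[\frac\sigma{1-x_2}+\frac{2\tau g'(x_2)}r\right]
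+\frac{\bar mM_1}{8\pi v^2}\left[\tau g(x_2)+\frac{\sigma}{r(1-x_2)}\right].
\label{master}
\end{equation}

The second term is of the Davidson--Ibarra type. The first limits what
cancellations can add, and it cannot be improved at leading order in $1/r$. To
see this, take $h_2\propto(1,1,0)^T$, $h_3=i\sqrt\rho\,h_2$ and a very small
$h_1\propto(1,i,0)^T$. Then $N_2$ and $N_3$ cancel in $m$, and
$|\epsilon_{ee}|=\frac\pi8(\delta\mu/RM_1)^2[1+O(1/r)]$. This saturates
(\ref{master}) for $\Phi={\rm diag}(1,0,0)$, which has $\sigma=1/2$.

We now use (\ref{sigtau}), with $g(1/9)<1.608$, $g'(1/9)<1.122$ and
$g'(1/100)<0.856$:
\begin{equation}
|\tr(\Phi\epsilon)|\le C\left(\frac{\delta\mu}{RM_1}\right)^2
+0.17\,\frac{\bar mM_1}{v^2},\qquad
C=2.55\ \ (r\ge3),\qquad C=1.38\ \ (r\ge10).
\label{num}
\end{equation}
By (\ref{Y}), successful leptogenesis requires
$\eta\le5.1\,(\delta\mu/RM_1)^2+0.34\,\bar mM_1/v^2$. By (\ref{mM}), the last
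term is below $4.1\times10^{-8}$. Hence
$M_1<1.85\times10^4\,\delta\mu/R<2.1\times10^6$ GeV, since $R\ge9$. For such
masses the last term is below $4.8\times10^{-9}$, and we obtain
$M_1<10^4\,\delta\mu/R$. The bound on $M_3=r\rho M_1$ follows from
$R\ge r^2\rho$. This proves (A).

In concrete cases, natural leptogenesis requires (masses in GeV)
\begin{equation}
\begin{array}{lcll}
r\ge3 &\Longrightarrow& M_1<1.2\times10^6,\quad & M_3<3.4\times10^6,\\
r,\rho\ge3 &\Longrightarrow& M_1<2.5\times10^5, & M_3<2.2\times10^6,\\
r,\rho\ge10 &\Longrightarrow& M_1<3.4\times10^3, & M_3<3.4\times10^5 .
\end{array}
\label{cases}
\end{equation}
The second line is the usual definition of a hierarchical spectrum. There the
limit on $M_1$ is 160 times lower than (\ref{cfv}), which uses the neutrino
masses alone. In all cases $M_3$ is bounded, even if one light neutrino is
massless.

A similar limit holds if tree-level and loop masses cancel. At one loop the
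$j$-th term of $m$ is multiplied by \cite{GL,Moffat}
\begin{equation}
\lambda_j=1-\frac{M_j^2}{32\pi^2v^2}\left[
\frac{\ln(M_j^2/m_H^2)}{M_j^2/m_H^2-1}
+3\,\frac{\ln(M_j^2/m_Z^2)}{M_j^2/m_Z^2-1}\right].
\end{equation}
This factor decreases with $M_j$ and lies between 0 and 1 below the Planck mass.
Assume $M_2\le10^9$ GeV, so that $\lambda_2>0.85$. Then (\ref{mM}) is unchanged,
and (\ref{bsum}) holds with $\bar m/\lambda_2$ in place of $\bar m$. The first
sum rule gives $|a_2|\le\sum_{j\ge3}|a_j|+2\tau\bar m/(\lambda_2v^2)$. Bounding
every $g(x_j)$ by $g(x_2)$, we find for $r\ge3$
\begin{equation}
\eta\le24.6\,\frac{\delta\mu^2M_1}{M_3^3}+0.4\,\frac{\bar mM_1}{v^2}.
\end{equation}
For $r,\rho\ge3$ and $\delta\mu\le1$ TeV, the same two steps give first
$M_1<2.1\times10^6$ GeV and then $M_1<8.2\times10^5$ GeV. This is below the
scale of $10^6$ GeV reached in \cite{Moffat}.

\sect{4}The limits (\ref{cases}) leave open the possibility of very light
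right-handed neutrinos. However, the amplitude that provides the absorptive part
of the CP asymmetry also erases the asymmetry \cite{NW}, and the erasure is more
effective at low temperature. Racker \cite{Racker} used this fact to obtain
numerical mass limits in the inert doublet model. We turn it into an inequality
for arbitrary see-saw couplings.

From here to the end of Sec.~6 we take the hypotheses of (B), and suppose that
(\ref{B}) is false. Eq.~(\ref{num}) then becomes
\begin{equation}
|\tr(\Phi\epsilon)|\le\eta\left(\frac{2\TeV}{M_1}\right)^2
+0.17\,\frac{\bar mM_1}{v^2}.
\label{plain}
\end{equation}
This will be enough for $M_1\ge2.6$ TeV, while for $M_1<130$ GeV we have
$z_f<1$ and nothing to prove. In this section, therefore,
$130\GeV\le M_1\le2.6\TeV$ and $z\ge1$.

The scatterings with $\Delta L=0$ and $\Delta L=2$ involve the propagators
\begin{equation}
\mathcal G(q)=\sum_j\frac{h_jh_j^\dagger}{M_j^2-q},\qquad
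\mathcal F(q)=\sum_j\frac{M_j\,h_jh_j^T}{M_j^2-q}.
\end{equation}
In (\ref{Qdef}) they are multiplied by the change of $\phi$. They thus appear in
the combinations $X=i[\mathcal G,\Phi]$ and $Z=\Phi\mathcal F+\mathcal F\Phi^T$.
With Maxwell--Boltzmann statistics, and with $s=k^2T^2$, $u=-ys$ and $t=-s-u$,
\begin{align}
Q&\ge\frac1{256\pi^5}\int_0^\infty dk\,k^2K_1(k)\int_0^1dy\,(A_0+A_2),
\label{Qscat}\\
A_0&=4s|u|\,\|X(s)\|^2+4s|u|\,\|X(u)\|^2+4tu\,\|X(u)\|^2,\nonumber\\
A_2&=|t|\left(\|2Z(s)+Z(u)\|^2+3\|Z(u)\|^2\right)
+\frac s2\left(3\|Z(t)+Z(u)\|^2+\|Z(t)-Z(u)\|^2\right),\nonumber
\end{align}
where $\|X\|^2=\tr X^\dagger X$. The terms of $A_0$ come from
$\ell H\to\ell H$, $\ell\bar H\to\ell\bar H$ and $\ell\bar\ell\to H\bar H$, and
they reproduce the cross sections of \cite{RPR}. The terms of $A_2$ are the
isospin components of $\ell H\to\bar\ell\bar H$ and of
$\ell\ell\to\bar H\bar H$. They follow from the amplitude
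$\varepsilon_{ab}\varepsilon_{cd}\mathcal F(s)
+\varepsilon_{ad}\varepsilon_{cb}\mathcal F(u)$, whose spinor factor has squared
modulus $|t|$, and from its crossed form. The CP conjugate reactions are
included.

Inverse decays and subtracted scatterings add up to the unsubtracted rate
(\ref{Qscat}). Its integrand is non-negative, so we may discard any part of it.
We keep the terms with an $s$-channel pole only for $s\le0.9M_2^2$. In the
narrow width approximation the propagators are real away from the poles, and
\begin{equation}
G(q)\equiv\hat h^\dagger X\hat h=\sum_{j=2,3}\frac{b_jM_j}{M_j^2-q},\qquad
F(q)\equiv\im(\hat h^\dagger Z\hat h^*)=\sum_{j=2,3}\frac{a_jM_j^2}{M_j^2-q}.
\end{equation}
The exchange of $N_1$ drops out of these two components, and the coefficients
are exactly those of (\ref{eps}). We use $\|X\|^2\ge\frac32G^2$, valid for a
traceless Hermitian $3\times3$ matrix. We also use $\|Z\|^2\ge F^2$, and its
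analogue for the real linear combinations in $A_2$. Correspondingly we split
\begin{equation}
\tr(\Phi\epsilon)=\epsilon_0+\epsilon_2+\frac{M_1a_0g(x_3)}{16\pi},\qquad
\epsilon_0=\frac{M_1^2G(M_1^2)}{16\pi},\qquad
\epsilon_2=\frac{M_1a_2[g(x_2)-g(x_3)]}{16\pi}.
\end{equation}

The thermal averages require
$\int_0^\infty k^pK_1\,dk=16,\ 384,\ 384\times48,\ 384\times48\times80$ for
$p=4,6,8,10$. We also need
\begin{equation}
1-\frac{48}{90z^2}\ge\Big(1+\frac{0.5}{z^2}\Big)^{-2},\qquad
1-\frac{80}{90z^2}\ge\Big(1+\frac{0.8}{z^2}\Big)^{-4}\qquad(z\ge1).
\label{elem}
\end{equation}
In each case the logarithm of the ratio of the two sides is concave in
$1/z^2$, so it is enough to check $z=1$ and $z=\infty$.

Consider $A_0$ at a time when $b_2b_3\ge0$. Then $|G(s)|\ge|G(0)|$ below the
pole, $|G(u)|\ge|G(0)|/(1+|u|/M_2^2)$, and $|G(M_1^2)|\le|G(0)|/0.99$. For
constant $G$, the terms in $X(s)$ and in $X(u)$ would give 3 and 4 times
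$\frac32T^4G^2/\pi^5$. In the former the mean of $s$ is $48T^2$, so by Markov's
inequality the cut removes at most a fraction $48/(90z^2)$. In the latter the
mean of $|u|$ is $30T^2$, so by Jensen's inequality the propagator leaves at
least a factor $(1+0.3/z^2)^{-2}$. With (\ref{elem}), the contribution of $A_0$
is
\begin{equation}
Q_0\ge\frac{21}{2\pi^5}\frac{M_1^4G(0)^2}{(z^2+0.5)^2}
\ge\frac{84.9\,\epsilon_0^2}{(z^2+0.5)^2}.
\label{Q0}
\end{equation}

If instead $b_2b_3<0$, then $N_2$ and $N_3$ could cancel in the washout. But in
this case $\epsilon_0$ is negligible, because a cancellation in $m$ aligns the
couplings \cite{KS}. To quantify this, let
$\mu_1=\alpha_2\beta_2+\alpha_3\beta_3$ and $\mu_2=\beta_2^2+\beta_3^2$. We have
the identities
\begin{equation}
\alpha_2\beta_2^*-\alpha_3\beta_3^*
=\frac{\mu_1\beta_2^*-2\alpha_3\,{\rm Re}(\beta_2\beta_3^*)}{\beta_2},\qquad
|\mu_2|^2=(|\beta_2|^2-|\beta_3|^2)^2+4\,[{\rm Re}(\beta_2\beta_3^*)]^2 .
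\end{equation}
The ratio $2|{\rm Re}(\beta_2\beta_3^*)|/|\beta_2|$ is at most $|\mu_2/\beta_2|$,
and also at most $2|\beta_3|$. Using the first bound for
$|\beta_2|^2\ge|\mu_2|/4$ and the second otherwise, we see that it never exceeds
$\sqrt{5|\mu_2|}$. By (\ref{rules}),
\begin{equation}
|b_2|+|b_3|=|b_2-b_3|\le
2\sigma\left(\frac{\bar m}{v^2}+|\alpha_3|\frac{\sqrt{5\bar m}}{v}\right).
\end{equation}
Since (\ref{B}) is supposed false,
$|\alpha_3|^2\le4\pi^2\delta\mu^2/M_3^3\le6.32\GeV^2\,r/M_1^3$. The term in
$\alpha_3$ then contributes to $|\epsilon_0|$ less than
$2.47\times10^{-8}(rM_1/{\rm GeV})^{-1/2}<6.9\times10^{-10}$. The terms linear
in $\bar m$, here and in $a_0g(x_3)$, add less than $3\times10^{-12}$ to
$|\tr(\Phi\epsilon)|$.

Consider now $A_2$, of which we keep the first and third terms. We write
\begin{equation}
F(q)=\frac{fq}{(1-q/M_2^2)(1-q/M_3^2)}+\frac{a_0}{1-q/M_3^2},\qquad
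f=a_2\Big(\frac1{M_2^2}-\frac1{M_3^2}\Big),
\end{equation}
and for the moment omit $a_0$. By the Schwarz inequality and (\ref{g}),
\begin{equation}
\int_0^1dy\,|t|\,[2F(s)+F(u)]^2\ge
2s\,a_2^2\,[g(s/M_2^2)-g(s/M_3^2)]^2\ge\frac{25}{18}f^2s^3 .
\end{equation}
In the third term, $|F(t)+F(u)|\ge|f|s/(1+s/M_2^2)^2$. Without the cut and the
denominator, the two terms would give 100 and 108 times $f^2T^6/\pi^5$. The mean
of $s$ is now $80T^2$. The inequalities of Markov and Jensen, with
(\ref{elem}), leave at least a factor $(1+0.8/z^2)^{-4}$ in both. Since
$|\epsilon_2|\le0.856\,M_1^3|f|/16\pi$, we get
\begin{equation}
Q_2\ge\frac{208}{\pi^5}\frac{M_1^6f^2z^2}{(z^2+0.8)^4}
\ge\frac{2340\,z^2\epsilon_2^2}{(z^2+0.8)^4}.
\label{Q2}
\end{equation}
The term in $a_0$ alone would contribute at most
$[2g(0.9)^2+6]\,sa_0^2<227\,sa_0^2$ to the angular averages just used. This
amounts to less than $10^{-7}M_1/M_0$ in $\int_1^{z_f}Q\,dz$. By the triangle
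inequality in $L^2$, its omission is compensated by replacing $79/132$ with
$0.6$ in (\ref{energy}).

Combining (\ref{Q0}) and (\ref{Q2}) by the Schwarz inequality, we conclude that
for either sign of $b_2b_3$
\begin{gather}
|\tr(\Phi\epsilon)|\le\sqrt{\frac{c(z)\,(Q_0+Q_2)}{84.9}}+7\times10^{-10},
\qquad\int_1^{z_f}(Q_0+Q_2)\,dz\le0.6\,\frac{M_1}{M_0},\label{wash}\\
c(z)=(z^2+0.5)^2+\frac{(z^2+0.8)^4}{27.5\,z^2}.\nonumber
\end{gather}

\sect{5}The weight $c(z)$ grows, so late decays suffer less washout. On the
other hand, a long-lived $N_1$ is produced in small numbers. We need estimates
that express this uniformly in $K$. In the variable
$\theta=\int_0^zd(z')\,dz'$, with a dot for $d/d\theta$, eq.~(\ref{Neq}) reads
$N+\dot N/K=n$, with $N(0)=0$.

Let $J_p=\int_0^\infty\theta^p\dot N^2d\theta$ and
$P=\int_0^\infty\theta^2\dot n^2d\theta$. Multiplying the equation by $N$ gives
$\int Nn\,d\theta=\int N^2d\theta$. An integration by parts then yields
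\begin{equation}
\frac{J_1}K=\int\theta\dot N(n-N)\,d\theta
=-\int\Big(\theta\dot nN+\frac{N^2}2\Big)d\theta\le\frac P2 .
\end{equation}
Differentiating the equation and multiplying by $\theta^2\dot N$ gives
$J_2-J_1/K=\int\theta^2\dot N\dot n\,d\theta\le\sqrt{J_2P}$. Therefore
$J_2\le(1+\sqrt3/2)P$ for every $K$.

To return to $z$ we use the bounds
\begin{equation}
\frac{z(9+2z)}{2(3+z)^2}\le\frac{K_1}{K_2}\le
\min\left\{\frac z{1+z},\ 0.4\sqrt z\right\}.
\label{ratio}
\end{equation}
They follow by the usual comparison method \cite{Segura}. The ratio
$U=K_1/K_2$ lies in $(0,1)$ and obeys $U'=U^2+3U/z-1$. For the three functions
$V$ in (\ref{ratio}), in order, the quantity $V^2+3V/z-1-V'$ equals
\[
-\frac{72z+15z^2}{4(3+z)^4}<0,\qquad\frac1{1+z}>0,\qquad
0.16z+\frac1{\sqrt z}-1>0 .
\]
A violation of one of the bounds would thus grow at least as $z^3$,
contradicting $0<U<1$.

Integrating (\ref{ratio}), we have $z^3/(6+2z)\le\theta\le0.16\,z^{5/2}$. With
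$\int_0^\infty z^8K_1K_2\,dz=384/7$ we find
\begin{equation}
P=\frac14\int_0^\infty\theta^2z^3K_1K_2\,dz<0.3511,\qquad J_2<0.656 .
\end{equation}
It follows that
\begin{equation}
I(z_c)\equiv\int_1^{z_c}c\,N'^2dz\le J_2\max_{[1,z_c]}\frac{c\,d}{\theta^2}
\le0.656\,\max_{[1,z_c]}\left[\frac{4(3+z)^2}{1+z}\cdot\frac{c(z)}{z^4}\right].
\end{equation}
The first factor in brackets increases for $z\ge1$. The second is convex, and
equals $2.632$, $2.922$ and $4.764$ at $z=1$, 7 and 10. Hence
\begin{equation}
I(7)<96,\qquad I(10)<193 .
\label{I}
\end{equation}

We also need $L(z)=\int_z^\infty|N'|\,dz'$. Before the maximum of $N$ we have
$L\le2n(z)$, and after it $L=N(z)$. Now
$N(\theta)=\int_0^\theta n(\theta')Ke^{-K(\theta-\theta')}d\theta'$ is the
integral of a decreasing function times an increasing one. Chebyshev's
inequality gives
$N\le\theta^{-1}\int_0^\infty n\,d\theta=3\pi/(4\theta)$. Using $N\le1$,
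$2n(1)=1.625$, $2n(7)=0.027$ and $\theta(7)\ge17.15$, we obtain
\begin{equation}
L(1)<1.63,\qquad L(7)<0.138 .
\label{L}
\end{equation}

\sect{6}We can now complete the proof of (B). Let
$E=\eta^{-1}\int_1^{z_f}|N'\,\tr(\Phi\epsilon)|\,dz$. The observed asymmetry
requires $E\ge1$, and we show that $E<1$ for all $M_1$.

For $M_1\ge2.6$ TeV we use only (\ref{plain}) and (\ref{L}). Up to 10 TeV they
give $E<1.63\,(0.592+0.001)<0.97$. Above 10 TeV they give, with (\ref{mM}),
$E<1.63\,(0.04+0.37)<0.67$.

For smaller masses we apply (\ref{wash}) and the Schwarz inequality on
$1\le z\le z_c$, and (\ref{plain}) on $z>z_c$:
\begin{equation}
E\le\sqrt{\frac{I(z_c)\,M_1}{M_*}}+L(z_c)\left(\frac{2\TeV}{M_1}\right)^2+0.021,
\qquad M_*=\frac{84.9\,\eta^2M_0}{0.6}>3.15\times10^5\GeV .
\label{final}
\end{equation}
The constant accounts for all the small terms, since
$1.63\times7\times10^{-10}<0.021\,\eta$.

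For $1.3\TeV\le M_1\le2.6\TeV$ we choose $z_c=7$. The right-hand side has no
interior maximum in $M_1$, and at the two ends it is below $0.978$ and $0.994$.
For $M_1\le1.3$ TeV we have $z_f\le10$. We choose $z_c=10$, so that the second
term is absent, and find $E<0.92$. This proves (B).

In particular, $\delta\mu$ exceeds 1 TeV whenever $R\ge2500$. For instance,
\begin{equation}
\left.\begin{array}{l}
M_2\ge10M_1\ \text{ and }\ M_3\ge9M_2,\ \text{ or}\\
M_2\ge20M_1\ \text{ and }\ M_3\ge4M_2,\ \text{ or}\\
M_2\ge50M_1
\end{array}\right\}\quad\Longrightarrow\quad\delta\mu>1\TeV .
\end{equation}
The last case includes a degenerate pair $N_2,N_3$, as found in models with an
approximate lepton number.

\sect{7}Let us discuss what these results leave open. They are consequences of
(\ref{Neq}), (\ref{xieq}) and (\ref{Qscat}), and share their accuracy. These
equations omit thermal corrections to the rates, and the role of $\Delta L=1$
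scatterings in the production of $N_1$ and in the source. Further washout
reactions do not affect the proofs, since they only add positive terms to $Q$.
Result (B) uses the tree-level formula for $m$.

For $R<2500$ we have confined natural leptogenesis to the region (\ref{A}), but
we have not excluded it. The coefficient $0.4$ GeV is probably far from optimal.
If the numerical lower limit $M_1\sim10^6$ GeV of \cite{RPR} held for all
couplings, (A) would raise it to about 100 GeV. We have not proved this.

Other ways out require a different mechanism. One is a near degeneracy of $N_1$
and $N_2$, already noted in \cite{Vissani} and developed in \cite{PU}. Another
is an asymmetry produced by oscillations at $T\gg M_1$ \cite{ARS}, which can be
natural without any degeneracy \cite{Garbrecht}. A long-lived $N_1$ produced by
new interactions \cite{Racker,hot} escapes the estimates of Sec.~5, although (A)
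still applies if its abundance is at most thermal. Asymmetries generated in the
decays of $N_2$ or $N_3$ are not covered here.

\sect{8}In summary, the part of the CP asymmetry that escapes the
Davidson--Ibarra bound is limited by the correction to the Higgs mass itself.
For $M_2\ge3M_1$, natural leptogenesis from the lightest right-handed neutrino
requires three heavy masses below $3.4\times10^6$ GeV. For three right-handed
neutrinos with successive mass ratios of ten or more, the washout closes the
remaining range for thermal leptogenesis at $T\le M_1$, whatever cancellations
occur in the see-saw formula.

\begin{thebibliography}{99}
\bibitem{Vissani} F. Vissani, Phys. Rev. D {\bf 57} (1998) 7027,
hep-ph/9709409.
\bibitem{others} J.A. Casas, J.R. Espinosa and I. Hidalgo, JHEP {\bf 11} (2004)
057; M. Farina, D. Pappadopulo and A. Strumia, JHEP {\bf 08} (2013) 022.
\bibitem{FY} M. Fukugita and T. Yanagida, Phys. Lett. B {\bf 174} (1986) 45.
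\bibitem{CFV} J.D. Clarke, R. Foot and R.R. Volkas, Phys. Rev. D {\bf 91}
(2015) 073009, arXiv:1502.01352.
\bibitem{DI} S. Davidson and A. Ibarra, Phys. Lett. B {\bf 535} (2002) 25.
\bibitem{hot} M.J. Baker, A. Bhatnagar, D. Croon and J. Turner,
arXiv:2409.09113.
\bibitem{Spalding} A. Spalding, arXiv:2609.24990.
\bibitem{Hambye} T. Hambye, Y. Lin, A. Notari, M. Papucci and A. Strumia,
Nucl. Phys. B {\bf 695} (2004) 169.
\bibitem{Antusch} S. Antusch, S. Blanchet, M. Blennow and
E. Fernandez-Martinez, JHEP {\bf 01} (2010) 017, arXiv:0910.5957.
\bibitem{RPR} J. Racker, M. Pe\~na and N. Rius, JCAP {\bf 07} (2012) 030,
arXiv:1205.1948.
\bibitem{Moffat} K. Moffat, S. Pascoli, S.T. Petcov, H. Schulz and J. Turner,
Phys. Rev. D {\bf 98} (2018) 015036, arXiv:1804.05066.
\bibitem{BDP} W. Buchm\"uller, P. Di Bari and M. Pl\"umacher, Annals Phys.
{\bf 315} (2005) 305.
\bibitem{matrix} S. Blanchet, P. Di Bari, D.A. Jones and L. Marzola, JCAP
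{\bf 01} (2013) 041.
\bibitem{sph} M. D'Onofrio, K. Rummukainen and A. Tranberg, Phys. Rev. Lett.
{\bf 113} (2014) 141602. The central value is 131.7 GeV.
\bibitem{CRV} L. Covi, E. Roulet and F. Vissani, Phys. Lett. B {\bf 384} (1996)
169.
\bibitem{GL} W. Grimus and L. Lavoura, Phys. Lett. B {\bf 546} (2002) 86.
\bibitem{NW} D.V. Nanopoulos and S. Weinberg, Phys. Rev. D {\bf 20} (1979)
2484.
\bibitem{Racker} J. Racker, JCAP {\bf 03} (2014) 025, arXiv:1308.1840.
\bibitem{KS} J. Kersten and A.Yu. Smirnov, Phys. Rev. D {\bf 76} (2007) 073005.
\bibitem{Segura} J. Segura, J. Math. Anal. Appl. {\bf 374} (2011) 516.
\bibitem{PU} A. Pilaftsis and T.E.J. Underwood, Nucl. Phys. B {\bf 692} (2004)
303.
\bibitem{ARS} E.Kh. Akhmedov, V.A. Rubakov and A.Yu. Smirnov, Phys. Rev. Lett.
{\bf 81} (1998) 1359.
\bibitem{Garbrecht} M. Drewes and B. Garbrecht, JHEP {\bf 03} (2013) 096,
arXiv:1206.5537; B. Garbrecht, Phys. Rev. D {\bf 90} (2014) 063522,
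arXiv:1401.3278.
\end{thebibliography}
\end{document}
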